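\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bU}{\mathbf{U}}
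\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}
\newcommand{\fr}{\mathfrak}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Prig}{\mathscr{P}^{\mathrm{rig}}}
\newcommand{\der}{\mathrm{der}}\newcommand{\bsh}{\backslash}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Res}{Res}

\title[Limits of special measures]{Limits of Special Measures on Kuga Varieties and Mixed Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest Hecke-stable family of special subvarieties of a Kuga variety whose canonical measures form a compact set, and we extend the result to mixed Shimura varieties. It shows that K.~Chen's theorem on $\rho$-rigid $\bC$-special subvarieties needs a further hypothesis, which we identify exactly. We then characterize the weak limits of arbitrary special measures. Finally we prove a Remez inequality that is uniform over all special subvarieties. As a consequence, weak convergence of special measures extends to test functions with logarithmic singularities.
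\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The equidistribution of special subvarieties of positive dimension was developed as a tool for the following statement.

\begin{conjecture}[Andr\'e--Oort--Pink]
A closed algebraic subvariety of a mixed Shimura variety contains only finitely many maximal special subvarieties.
\end{conjecture}

This is now known, by work of J.~Pila, A.~Shankar and J.~Tsimerman \cite{PST} combined with that of Z.~Gao \cite{Gao}. Their methods concern the Zariski topology. A special subvariety $Z$ also carries a canonical probability measure $\mu_Z$, called a \emph{special measure}. The archimedean form of the problem asks which sets of special measures have the following property:

\smallskip
(E) \emph{The set is weakly compact. If $\mu_n\to\mu$ in it, then $\Supp\mu_n\subset\Supp\mu$ for large $n$, and the union of these supports is dense in $\Supp\mu$.}
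\smallskip

In the pure case, L.~Clozel and E.~Ullmo \cite{CU} proved (E) for strongly special subvarieties. Ullmo and A.~Yafaev \cite{UY} treated $\bC$-special subvarieties, whose Mumford--Tate group has a prescribed connected center $\bC$, and Ullmo \cite{Ul} studied non-factor subvarieties. R.~Richard and Ullmo \cite{RU} considered arbitrary weakly special subvarieties, whose non-zero limits are homogeneous but need not be algebraic.

For Kuga varieties, the main theorem of K.~Chen \cite[0.2]{Ch1} asserts (E) for the $\bC$-special subvarieties that are \emph{$\rho$-rigid}, meaning that their monodromy fixes no non-zero vector in the homology of the fiber. In \cite{Ch2} he drops $\rho$-rigidity for certain Kuga varieties. In \cite{Ch3} he treats mixed Shimura varieties, prescribing both the center and the unipotent translation.

We find the optimal hypothesis for (E), describe the limits under no hypothesis, and strengthen the mode of convergence. The sections are as follows.

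(1) Section 1 describes special subvarieties of a connected mixed Shimura variety $M$ by their monodromy groups. Below, $\bW$ is the unipotent radical of the group of $M$, $\bU$ is its part of weight $-2$, and $\bV=\bW/\bU$. The group $\bU(\R)$ acts on $M$ through a compact torus. Kuga varieties, including the pure ones, are those with $\bU=1$.

(2) Section 2 defines \emph{rigid} special subvarieties by four conditions on the monodromy group (Definition \ref{rigid}). No torus is prescribed and $\rho$-rigidity is not required. Sections 3 and 4 prove the main theorem.

\begin{theorem}\label{main}
Let $M$ be a connected mixed Shimura variety. Let $\Prig(M)$ be the set of measures $u_*\mu_Z$, with $Z$ rigid special and $u\in\bU(\R)$.
\begin{enumerate}
\item[(i)] $\Prig(M)$ is weakly compact. If $\mu_n\to\mu$ in it, there are $u_n\to1$ in $\bU(\R)$ such that $u_n\Supp\mu_n\subset\Supp\mu$ for large $n$, and the union of these sets is dense in $\Supp\mu$. On the lattice space of $M$, the rigid special measures satisfy \textup{(E)}.
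\item[(ii)] Suppose that a special subvariety $Z$ is not rigid. Then the measures of some sequence of Hecke translates of $Z$ converge to a probability measure which is not a $\bU(\R)$-translate of a special measure.
\end{enumerate}
In particular, in a Kuga variety the rigid special subvarieties form the largest Hecke-stable family satisfying \textup{(E)}.
\end{theorem}

The roots of unity in $\mathbb G_{\mathrm m}$ show that the translations are needed when $\bU\ne1$.

\begin{corollary}\label{cor}
\textup{(i)} An archimedean closed subset of a Kuga variety contains only finitely many maximal rigid special subvarieties.

\textup{(ii)} If $\bU=[\bW,\bW]$, every strict sequence of rigid special subvarieties equidistributes to $\mu_M$.

\textup{(iii)} On a Kuga variety, or on its lattice space, the $\rho$-rigid $\bC$-special measures satisfy \textup{(E)} if and only if the following holds: for every connected $\rho$-rigid $\bC$-special pure subdatum with group $\bG'$, every $\bG'^{\der}$-stable $\Q$-subspace of $\bV$ is $\bC$-stable.
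\end{corollary}

The condition in (iii) can fail over a Shimura curve (Example \ref{ex-kuga}). Thus \cite[0.2, 0.3]{Ch1} are not correct as stated. Example \ref{ex-pure} shows that the non-factor theorem, in the form quoted in \cite[\S1.2]{RU}, also needs a further hypothesis when the monodromy group has compact real factors.

(3) Section 5 describes the closure of the set of all special measures. The notation is that of Section 1.

\begin{theorem}\label{limits}
Every non-zero weak limit of special measures on $M$ is a homogeneous probability measure $\mu_{\bL,y}$.
\begin{enumerate}
\item[(i)] A given $\mu_{\bL,y}$ is such a limit if and only if there are weakly special pairs $(\bN_n,y_n)$ with $\bN_n\subset\bL$, such that $y_n$ tends to a point of $\bL(\R)^+y$ and each proper normal $\Q$-subgroup of $\bL$ contains $\bN_n$ for only finitely many $n$.
\item[(ii)] If $\bL$ is perfect, this is equivalent to the existence of one weakly special pair $(\bH,y')$, with $y'\in\bL(\R)^+y$ and with $\bH\subset\bL$ semi-simple and contained in no proper normal $\Q$-subgroup of $\bL$. If $M$ is pure, only perfect groups $\bL$ occur.
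\end{enumerate}
\end{theorem}

When $\bL$ is not perfect the question is Diophantine. In Example \ref{ex-rank}, a measure is a limit exactly when a given elliptic curve has positive rank.

(4) Section 6 proves the following inequality, which needs no hypothesis on the special subvarieties.

\begin{theorem}\label{remez}
Let $f$ be a real analytic function on $M$ and let $K\subset M$ be compact. There are $C,\delta>0$ such that, for every special measure $\mu$ and every $\varepsilon>0$,
\[
\mu\bigl(\{p\in K:\ |f(p)|<\varepsilon\,\|f\|_{K\cap\Supp\mu}\}\bigr)\le C\varepsilon^{\delta}.
\]
\end{theorem}

\begin{corollary}\label{log}
Let $\mu_n$ be special measures converging weakly to $\mu$. Let $f$ be real analytic on $M$ and not identically zero on $\Supp\mu$. Then for every $\varphi\in C_c(M)$,
\[
\int\varphi\log|f|\,d\mu_n\longrightarrow\int\varphi\log|f|\,d\mu .
\]
\end{corollary}

For $M=\mathbb G_{\mathrm m}^r$ this contains the theorem of D.~Boyd and W.~Lawton on limits of Mahler measures \cite{Bo,La}. It applies to the convergent sequences of Theorem \ref{main} and of \cite{CU,UY,Ch3}. We consider only geometrically irreducible subvarieties, and make no claim about Galois orbits.

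\subsection*{Convention}
Bold letters denote linear $\Q$-groups. For such a group $\bL$ we write $L=\bL(\R)^+$ and $\fr l=\operatorname{Lie}L$. By real approximation, $\bL(\Q)\cap L$ is dense in $L$. A group or Lie algebra in superscript denotes invariants, and $\Sb$ is the Deligne torus. Weak convergence is tested on $C_c$; it is metrizable on measures of mass at most $1$. We put $\|f\|_B=\sup_B|f|$, with value $0$ if $B$ is empty.

\section{Preliminaries}

Fix a mixed Shimura datum $(\bP,\bU,Y)$ as in \cite[1.1]{Ch1}, a component $Y^+$ of $Y$, and a congruence subgroup $\Gamma\subset\bP(\Q)\cap P$. Put $M=\Gamma\bsh Y^+$, and let $\pi:\bP\to\bG=\bP/\bW$ be the projection. We recall some facts from \cite{Pi,Ch3}.

Let $Y_\R\subset Y^+$ be the set of points defined over $\R$. It equals $Y^+$ if $\bU=1$. The group $P^\der\cong W\rtimes G^\der$ acts transitively on $Y_\R$, with compact stabilizers $K_y$. The space $\Gamma\bsh Y_\R$ is closed in $M$ and proper over the pure base. The group $U$ commutes with $P^\der$ and with $\Gamma$. The \emph{lattice space} is $\Omega=(\Gamma\cap P^\der)\bsh P^\der$, and each orbit map $\kappa_y:\Omega\to M$, $g\mapsto gy$, is proper. A point $y\in Y_\R$ splits the weight filtration:
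\[
\fr p=\fr g_y\oplus\fr v_y\oplus\fr u,\qquad \fr g_y\cong\fr g,\quad \fr v_y\cong V .
\]

\begin{definition}
A connected $\Q$-subgroup $\bL\subset\bP$ is \emph{of type $\Hs$} if its radical is unipotent and its semi-simple quotient has no compact $\Q$-factor. Equivalently, no proper $\Q$-subgroup of $\bL$ contains all unipotent elements of $L$. Such groups lie in $\bP^\der$, and any family of them generates a group of type $\Hs$.

The closed orbit $\Omega_\bL=(\Gamma\cap L)\bsh L\subset\Omega$ carries an $L$-invariant probability measure $\nu_\bL$. For $y\in Y_\R$ we call $\mu_{\bL,y}=\kappa_{y*}\nu_\bL$ a \emph{homogeneous measure}. Its support $[\bL,y]$ is the image of $Ly$.
\end{definition}

The measure is unchanged if $(\bL,y)$ is replaced by an \emph{equivalent} pair $(\gamma\bL\gamma^{-1},\gamma ly)$, with $\gamma\in\Gamma$ and $l\in L$.

\begin{lemma}\label{unique}
If $[\bL,y]\subset[\bL',y']$, then $\gamma\bL\gamma^{-1}\subset\bL'$ and $\gamma y\in L'y'$ for some $\gamma\in\Gamma$. In particular a homogeneous measure determines its pair up to equivalence.
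\end{lemma}

\begin{proof}
The orbits are closed connected analytic submanifolds of $Y_\R$. By Baire's theorem and analytic continuation, $\gamma Ly\subset L'y'$ for some $\gamma$. We may assume $\gamma=1$ and $y'=y$, so that $L\subset K_yL'$. Since $\bL'$ has no characters, it is the stabilizer of a rational vector $e$ in a representation of $\bP$. The orbit $Le\subset K_ye$ is bounded, so every unipotent element of $L$ fixes $e$. Hence $\bL\subset\bL'$.
\end{proof}

\begin{definition}
A \emph{weakly special pair} $(\bN,y)$ consists of a point $y\in Y_\R$ and a group $\bN$ of type $\Hs$ normalized by $y(\Sb)$. It is \emph{special} if $\MT(y)\bN/\bN$ is a torus. Its \emph{Hecke translates} are the pairs $(q\bN q^{-1},qy)$ with $q\in\bP(\Q)\cap P$.
\end{definition}

A connected subdatum with generic Mumford--Tate group $\bQ$ gives the special pair $(\bQ^\der,y)$, where $y$ is any of its real points. Conversely, a special pair comes from the subdatum through $y$ with group $\MT(y)\bN$. The canonical measure of the corresponding special subvariety $Z$ is $\mu_Z=\mu_{\bN,y}$, and its measure on $\Omega$ is $\nu_\bN$. If $\bU=1$ then $Z=[\bN,y]$. By Lemma \ref{unique}, $\mu_{\bL,y}$ is special only if the pair $(\bL,y)$ is special.

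For a weakly special pair, $\pi(\bN)$ is stable under a Cartan involution, hence semi-simple. So $\bN\cap\bW$ is the unipotent radical of $\bN$, and $\fr n\cap\fr g_y$ is a Levi subalgebra of $\fr n$.

\begin{lemma}\label{nearby}
\textup{(1)} If $(\bN,y)$ is weakly special, there are $y_n\to y$ with $(\bN,y_n)$ special.

\textup{(2)} Suppose that $y_n\to y$ in $Y_\R$ and that all $y_n$ factor through a subgroup $\bR\subset\bP$. Then $y_n\in Ry$ for large $n$.
\end{lemma}

\begin{proof}
(1) Put $\bQ=\MT(y)\bN$. The image of $y(\Sb)$ lies in a maximal torus of $(\bQ/\bN)_\R$. This torus has conjugates defined over $\Q$ under elements $q_n\to1$ of $Q$. For reductive groups this is the argument of \cite[5.1]{De}, and the general case follows by first approximating a Levi subgroup by a rational one. Take $y_n=q_ny$.

(2) The point $y$ also factors through $\bR$. Choose a $y(\Sb)$-stable decomposition $\fr p=\fr r\oplus\fr m_0\oplus\fr m_1$, where $\fr m_0$ is fixed and $\fr m_1$ has no fixed vector. For large $n$ we have $y_n\in R\exp(\xi_n)y$ with $\xi_n\to0$ in $\fr m_1$. Choose $z\in\Sb(\R)$ such that $1-\Ad y(z)$ is invertible on $\fr m_1$. The map
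\[
\fr m_1\to\bP(\R)/\bR(\R),\qquad \xi\mapsto\exp(\xi)\exp(-\Ad y(z)\xi),
\]
is an immersion at $0$, and it sends $\xi_n$ to the base point. So $\xi_n=0$ for large $n$.
\end{proof}

\section{Rigid special objects}

For a weakly special pair $(\bN,y)$ put $\bH=\pi(\bN)$ and $x=\pi\circ y$. Let $\bV_\bN$ be the image of $\bN\cap\bW$ in $\bV$. In the terminology of \cite{Ch1}, a special pair is $\rho$-rigid if $\bV^\bH=0$, and it is $\bC$-special if $\bC$ is the connected center of $\MT(x)\bH$.

\begin{definition}\label{rigid}
The pair $(\bN,y)$ is \emph{rigid} if the following hold.
\begin{enumerate}
\item[(R1)] $x(\Sb)$ acts trivially on $\fr g^H$.
\item[(R2)] $x(\Sb)$ normalizes every semi-simple $\Q$-subgroup of $\bG$ of type $\Hs$ that contains $\bH$.
\item[(R3)] $(\bV/\bV_\bN)^\bH=0$.
\item[(R4)] Every $\bH$-stable $\Q$-subspace of $\bV/\bV_\bN$ is $x(\Sb)$-stable.
\end{enumerate}
A special subvariety, or its measure on $M$ or $\Omega$, is rigid if it comes from a rigid special pair.
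\end{definition}

Rigidity is preserved by equivalence and by Hecke translation. Condition (R1) says that the image in the pure base is non-factor, in the sense recalled in \cite{DJK}. The other conditions are often easy to check.

\begin{proposition}\label{sufficient}
Let $A$ be the product of the non-compact simple factors of $H$.

\textup{(1)} If $x(\Sb)$ lies in the product of $\bH$ and the center of $\bG$, or if it acts trivially on $\fr g^A$, then \textup{(R1)} and \textup{(R2)} hold.

\textup{(2)} If $(V/V_\bN)^A=0$, then \textup{(R3)} and \textup{(R4)} hold.

In particular, if $H$ has no compact factor, rigidity is equivalent to \textup{(R1)} and \textup{(R3)}.
\end{proposition}

\begin{proof}
The first case of (1) is immediate, and so are (R1) and (R3) in the other cases. Let $J\in\fr g$ generate the image of the unit circle under $x$. It normalizes $\fr h$ and centralizes exactly the compact factors. So $J=J_1+J_2$, where $J_2\in\fr g^H$ and $J_1$ generates $\fr a$ as an ideal.

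Let $\mathcal E$ be $\fr g_\C$ or $(V/V_\bN)_\C$. Let $\mathcal E^\pm$ be the eigenspaces of $-iJ$ for its positive and its negative eigenvalue. Split $\mathcal E$ into irreducible $\fr a$-modules on which $J_2$ is scalar. A summand that meets $\mathcal E^+$ meets it in the top eigenspace of $-iJ_1$. By hypothesis this summand is non-trivial, and $J_1$ has trace zero on it. Hence $-iJ_1$ is positive on $\mathcal E^+$, and likewise negative on $\mathcal E^-$. So $J$ acts on $\mathcal E^+\oplus\mathcal E^-$ as a polynomial in $J_1$. This proves (R4).

Let $\bL$ be as in (R2), and put $\theta=\Ad x(i)$. By \cite{Mo}, some Cartan involution $\theta'$ of $\fr g^\der$ preserves both $\fr h$ and $\fr l$. Write $\theta'=e^{\ad\xi}\theta$ with $\theta\xi=-\xi$. Then $e^{\ad\xi}$ preserves $\fr h$, and so does its logarithm. Thus $\xi\in\fr h\oplus\fr g^H$, and (R1) gives $\xi\in\fr h$. Therefore $\theta$ preserves $\fr l$. The $+1$-eigenspace of $\theta$ in $\fr l$ is killed by $J$. The $-1$-eigenspace is $J_1$-stable, hence $J$-stable by the previous paragraph. The weight of $x$ is central, so (R2) follows.
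\end{proof}

\begin{proposition}\label{overgroup}
Let $(\bN,y)$ be rigid, and let $\bL\supset\bN$ be of type $\Hs$.

\textup{(1)} $\bH$ lies in no proper parabolic $\Q$-subgroup of $\bG$.

\textup{(2)} $(\bL,y)$ is a rigid weakly special pair. It is special if $(\bN,y)$ is.

\textup{(3)} If $\bR$ is the normalizer of $\bL$ in $\bP$, then $Ry=ULy$.
\end{proposition}

\begin{proof}
(1) Otherwise $\bH$ lies in a Levi factor of such a subgroup, and so centralizes a non-central split torus. But by (R1) the centralizer of $H$ is compact modulo the center.

(2) Use $y$ to identify $\fr p$ with $\fr g\oplus V\oplus\fr u$. Then $\fr h\subset\fr n$, and $V^H\subset\fr n$ by (R3). By (1) and the Borel--Tits theorem, $\bL_0=\pi(\bL)$ is semi-simple. By (R2), $\fr l_0$ is $y(\Sb)$-stable.

The $\fr h$-module $\fr l\cap\fr w$ is the sum of $[\fr h,\fr l\cap\fr w]\subset V$ and of its invariants. The invariants lie between $V^H$ and $V^H\oplus\fr u$. Hence
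\[
\fr l\cap\fr w=V_\bL\oplus(\fr l\cap\fr u),
\]
where $\bV_\bL$ is the image of $\bL\cap\bW$ in $\bV$. This space is $y(\Sb)$-stable by (R4), because $y(\Sb)$ acts on $\fr u$ by scalars.

Choose a Levi subalgebra of $\fr l$ containing $\fr h$. It has the form $\Ad(w)\fr l_0$ with $w\in W$. It projects injectively to $\fr g$, so $w$ centralizes $\fr h$. Thus $\log w\in V^H\oplus\fr u$ and $w\in UN$. Since $U$ is central in $P^\der$, we get $\fr l_0\subset\fr l$. So $\fr l=\fr l_0\oplus(\fr l\cap\fr w)$ is $y(\Sb)$-stable. Conditions (R1)--(R4), and the property of being special, pass from $\bN$ to $\bL$.

(3) We have $[\fr h,\fr r]\subset\fr l$, so $\fr r\subset\fr l+\fr p^{\fr h}=\fr l+\fr u+\fr g^H$. By (R1), $ULy$ is open in $Ry$. As $UL$ is normal in $R$, all its orbits in the connected set $Ry$ are open. Hence there is only one.
\end{proof}

In the next two examples $F=\Q(\sqrt2)$ and $F'=F(i)$. The real places of $F$ are numbered so that $\beta=\sqrt2$ has $\sigma_1(\beta)>0>\sigma_2(\beta)$. Let $D=F'\oplus jF'$ be the quaternion algebra with $j^2=\beta$ and $ji=-ij$. It is split at $\sigma_1$ and ramified at $\sigma_2$. Write $D^1$ for its norm one group.

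\begin{example}\label{ex-kuga}
Let $\bH=\Res_{F/\Q}D^1$ act on $\bV=D\otimes_FF'$ by left multiplication. Define a complex structure on $V$ as left multiplication by $i\otimes1$ at $\sigma_1$ and by $1\otimes i$ at $\sigma_2$. This is a CM Hodge structure $x$ of type $\{(-1,0),(0,-1)\}$. Put $\bG=\MT(x)\bH$, and let $\bC$ be its connected center. Then $\bV\rtimes\bG$ defines a Kuga variety over a Shimura curve. The representation is that of Shimura's strange models \cite[\S6]{De}, and the phenomenon we use is the non-rigidity of abelian schemes studied by G.~Faltings \cite{Fa}.

We have $\bV^\bH=0$. So the torsion multisections $Z_v=[v\bH v^{-1},vx]$, for $v\in\bV(\Q)$, are $\rho$-rigid and $\bC$-special. The irreducible $\bH$-submodule $\bV'=D\otimes1$ is not stable under the complex structure at $\sigma_2$, hence is not $\bC$-stable. By Corollary \ref{cor}(iii), property (E) fails on both $M$ and $\Omega$.

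The finiteness statement \cite[0.3]{Ch1} fails too. The closed set $[\bV'\rtimes\bH,x]$ contains the curves $Z_v$ with $v\in\bV'(\Q)$. Their union is dense in it, so there are infinitely many. Each is maximal among the special subvarieties in this set, because by Lemma \ref{unique} a larger one would give a non-zero $\bG$-stable subspace of $\bV'$. The gap in \cite{Ch1} lies in the proof of Proposition 3.5(2), where the unipotent radical of the limit group is asserted to be $\bC$-stable.
\end{example}

\begin{example}\label{ex-pure}
Give $D^2$ the quaternionic Hermitian form $\bar u_1v_1+\beta\bar u_2v_2$. Its $F'$-component is the Hermitian form $h=\langle1,-\beta,\beta,-\beta^2\rangle$, of signature $(2,2)$ at both places. Let $\bG=\Res_{F/\Q}\mathrm{PU}(h)$. Let $x$ be the special point given, at each place, by the plane spanned by the negative basis vectors. It normalizes the image $\bH$ of
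\[
\Res_{F/\Q}(D^1\times D^1)=\Res_{F/\Q}\bigl(\mathrm{SU}\langle1,-\beta\rangle\times\mathrm{SU}\langle\beta,-\beta^2\rangle\bigr).
\]
By Schur's lemma $\fr g^H$ consists of diagonal matrices. So (R1) holds, and $[\bH,x]$ is a non-factor special surface.

Let $\bL\supset\bH$ be the image of the unitary group of the quaternionic form. It is $\Q$-simple, and $\fr l=\fr{sp}_4(\R)\oplus\fr{sp}(1,1)$. The second factor is neither compact nor Hermitian, so $x(\Sb)$ does not normalize $\bL$. Thus (R2) fails. By Theorem \ref{main}(ii), some sequence of non-factor special surfaces has a non-special limit.
\end{example}

We now deduce the corollary from the main theorem. We also use Lemma \ref{hecke}, whose proof is independent of this section.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Suppose there are infinitely many maximal ones $Z_n$. Along a subsequence, $\mu_{Z_n}\to\mu_Z$ with $Z$ rigid. Then $Z$ lies in the closed set and contains $Z_n$ for large $n$. Maximality gives $Z_n=Z$, a contradiction.

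(ii) Let $u_*\mu_{\bL,y}$ be a limit point, with $(\bL,y)$ special. The special subvariety attached to $(\bL\bU,y)$ contains infinitely many terms of the sequence. Strictness gives $\bL\bU=\bP^\der$. So $\bL\cap\bW$ surjects onto $\bV$, and therefore contains $[\bW,\bW]=\bU$. Hence $\bL=\bP^\der$.

(iii) Assume the condition. There are finitely many maximal $\bC$-special subdata (\cite[2.7]{Ch1}, after \cite{UY}). So we may suppose that $\bC$ is the connected center of $\bG$. Every $\rho$-rigid $\bC$-special pair $(\bN,y)$ is then rigid, by Proposition \ref{sufficient}(1) and the assumption. By Theorem \ref{main}, Lemma \ref{unique} and Proposition \ref{overgroup}, any limit of their measures comes from a special pair $(\bL,y)$ with $\bL\supset\bN$, for one such $(\bN,y)$. This pair is $\rho$-rigid and $\bC$-special, so (E) holds.

Conversely, suppose that $\bV'$ is stable under $\bH=\bG'^\der$ but not under $\bC$. View $\bG$ as a Levi subgroup of $\bP$, and put $\bL=\bV'\rtimes\bH$. Since $\bV'^{\,\bH}=0$, no proper normal subgroup of $\bL$ contains $\bH$. Let $x$ be a point of the subdatum. The translates of $(\bH,x)$ by $\bL(\Q)\cap L$ are $\rho$-rigid and $\bC$-special. By Lemma \ref{hecke}, $\nu_\bL$ and $\mu_{\bL,x}$ are limits of their measures. The first is not $\bC$-special, because $\bV'$ is not $\bC$-stable. The second is not special, because $\bG'=\MT(x)\bH$ and so $\bV'$ is not $x(\Sb)$-stable.
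\end{proof}

\section{Proof of the main theorem for lattice spaces}

As in \cite{CU,Ch1}, the dynamical input is the theorem of S.~Mozes and N.~Shah.

\begin{theorem}[\cite{MS}]\label{MS}
Every sequence $(\bN_n)$ of groups of type $\Hs$ has a subsequence along which $\nu_{\bN_n}\to\nu_\bL$, where $\bL$ is the group generated by the terms of the subsequence.
\end{theorem}

To get this form, note that all the supports contain the identity coset. By \cite{MS}, a subsequence converges to a probability measure $\nu$ whose support is an orbit of its stabilizer and contains $\Omega_{\bN_n}$ for large $n$. Let $\bL$ be generated by these $\bN_n$. Then $\nu$ is invariant under each $N_n$, hence under $L$, and it is carried by $\Omega_\bL$. So $\nu=\nu_\bL$.

If the $\bN_n$ come from rigid special pairs, then so does $\bL$, by Proposition \ref{overgroup}(2). This proves compactness on $\Omega$. Applying it to all subsequences of a convergent sequence gives the inclusion of supports, and density follows from weak convergence. So Theorem \ref{main}(i) holds for $\Omega$.

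We record some consequences for later use. If $\nu_{\bN_n}\to\nu_\bL$ and $y_n\to y$, then $\mu_{\bN_n,y_n}\to\mu_{\bL,y}$, because $\kappa_{y_n}\to\kappa_y$ locally uniformly. Call the sequence of pairs \emph{normalized} if, in addition, all $\bN_n\subset\bL$. If the sets $[\bN_n,y_n]$ meet a fixed compact set, we obtain a normalized sequence by passing to equivalent pairs and to a subsequence.

\begin{lemma}\label{hecke}
Let $\bN_n\subset\bL$ be groups of type $\Hs$. Suppose that each proper normal $\Q$-subgroup of $\bL$ contains $\bN_n$ for only finitely many $n$. Then there are $l_n\to1$ in $\bL(\Q)\cap L$ with $\nu_{l_n\bN_nl_n^{-1}}\to\nu_\bL$.
\end{lemma}

\begin{proof}
Enumerate the proper $\Q$-subgroups $\bE_1,\bE_2,\dots$ of $\bL$. The intersection of all conjugates of $\bE_j$ is a proper normal $\Q$-subgroup. So for fixed $j$ and large $n$, the set $\{l:l\bN_nl^{-1}\subset\bE_j\}$ is a proper subvariety of $\bL$. Choose a rational $l_n$ within $1/n$ of the identity, outside those of these sets with $j\le n$ that are proper. Then no $\bE_j$ contains $l_n\bN_nl_n^{-1}$ for infinitely many $n$. By Theorem \ref{MS}, every subsequence has a further subsequence converging to $\nu_\bL$.
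\end{proof}

\begin{lemma}\label{levi}
Let $(\bN_n,y_n)$ be a normalized sequence of weakly special pairs with limit $(\bL,y)$. Put $\fr h_n=\fr n_n\cap\fr g_{y_n}$. Along a subsequence we have $\fr h_n=\Ad(l_n)\fr h_*$, where $l_n\to1$ in $L$ and $\fr h_*\subset\fr l$ is a $y(\Sb)$-stable semi-simple subalgebra.
\end{lemma}

\begin{proof}
Write $y_n=g_ny$ with $g_n\to1$. The subalgebras $\Ad(g_n^{-1})\fr h_n$ of $\fr g_y^\der$ are semi-simple and stable under $\theta=\Ad y(i)$. Semi-simple subalgebras form finitely many conjugacy classes \cite{Ri}. Two conjugate $\theta$-stable subalgebras are conjugate under $K_y$. Indeed, suppose that $\fr h$ and $\Ad(k\exp\xi)\fr h$ are $\theta$-stable, with $k\in K_y$ and $\theta\xi=-\xi$. Then $e^{2\ad\xi}$ preserves $\fr h$, and hence so does $\ad\xi$.

Since $K_y$ is compact, a subsequence of $(\fr h_n)$ converges to a semi-simple subalgebra $\fr h_*$. It lies in $\fr l$ and is $y(\Sb)$-stable. We have $H^1(\fr h_*,\fr l/\fr h_*)=0$. By \cite{Ri}, the $L$-orbit of $\fr h_*$ is therefore open among the subalgebras of $\fr l$ of the same dimension. This gives the $l_n$.
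\end{proof}

\section{Proof of the main theorem for mixed Shimura varieties}

We use a result of S.~Dani and G.~Margulis \cite{DM}, in the same way as \cite[\S4]{CU}. An arithmetic quotient of $G^\der$ has a compact subset with the following property. If a unipotent one-parameter subgroup $\{u_t\}$ lies in no proper parabolic $\Q$-subgroup, then for every $g$ the image of $\{u_tg\}$ meets this subset.

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Let $\mu_n=\mu_{\bN_n,y_n}\in\Prig(M)$. Thus $(\bN_n,y_n)$ is rigid, and it becomes special after $y_n$ is translated by an element of $U$.

The real group of $\pi(\bN_n)$ has a unipotent one-parameter subgroup lying in no proper $\Q$-subgroup of $\pi(\bN_n)$: take a very general conjugate of one that projects non-trivially to each non-compact factor. By Proposition \ref{overgroup}(1) and \cite{DM}, the images of the supports in the pure base meet a fixed compact set. By properness, so do the supports themselves. We may therefore assume that the sequence is normalized, with limit $(\bL,y)$.

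By Proposition \ref{overgroup}(2), each $\mu_{\bL,y_n}$ lies in $\Prig(M)$, and each $y_n$ factors through the normalizer $\bR$ of $\bL$. Lemma \ref{nearby}(2) and Proposition \ref{overgroup}(3) give
\[
y\in Ry_n=ULy_n\qquad\text{for large }n .
\]
So $\mu_{\bL,y}\in\Prig(M)$, which proves compactness.

The orbit map $U\times L\to ULy$ is open. Hence $u_ny_n\in Ly$ for some $u_n\to1$, and then $u_n[\bN_n,y_n]\subset[\bL,y]$. This argument applies to every subsequence of a convergent sequence, so such $u_n$ exist for the whole sequence. Finally $u_{n*}\mu_n\to\mu$, which gives the density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
We find translates by a bounded sequence of rational points. It is enough to do so in the quotient datum by $\bU$ or by $\bW$. Indeed, such a sequence lifts to a bounded sequence in $\bP(\Q)\cap P$. The corresponding measures on $M$ have a subsequence converging to a probability measure, and a $U$-translate of a special measure has special image in both quotients. (The argument below only needs $\Gamma$ to be arithmetic.) So we assume $\bW=1$ if (R1) or (R2) fails, and $\bU=1$ otherwise.

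Suppose that (R1) or (R3) fails. Let $\bR$ be the normalizer of $\bN$. Then $\fr g^H$, respectively $V^H$, contains a direction tangent to $Ry$ but not to $Ny$. So $Ry$ contains uncountably many $N$-orbits, and only countably many of them are special. Choose $r\in R$ with $(\bN,ry)$ not special, and rational points $q_n\to r$ of $R$. The measures $\mu_{\bN,q_ny}$ of these Hecke translates tend to $\mu_{\bN,ry}$.

Suppose now that (R1) and (R3) hold. If (R2) fails, let $\bL$ be a group violating it. If (R4) fails for $\bV'/\bV_\bN$, let $\bL=\bV'\bN$. In both cases $y(\Sb)$ does not normalize $\bL$, so $\mu_{\bL,y}$ is not special. Moreover no proper normal $\Q$-subgroup of $\bL$ contains $\bN$. In the first case a complementary $\Q$-factor would be non-compact and would centralize $\bH$, contrary to (R1). In the second case (R3) gives $\bV'=\bV_\bN+[\bH,\bV']$. Lemma \ref{hecke}, applied to the constant sequence $\bN$, gives Hecke translates whose measures tend to $\mu_{\bL,y}$.
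\end{proof}

\section{Limits of arbitrary special measures}

\begin{proof}[Proof of Theorem \ref{limits}]
If the limit is non-zero, the supports eventually meet a fixed compact set. So we may normalize the sequence, and the limit is some $\mu_{\bL,y}$. By Lemma \ref{unique}, the pair is determined up to equivalence. Since $\nu_{\bN_n}\to\nu_\bL$, any infinite subfamily of the $\bN_n$ generates $\bL$. This proves necessity in (i). If $M$ is pure, the $\bN_n$ are semi-simple, so $\bL$ is perfect.

Conversely, let $(\bN_n,y_n)$ be as in (i), and take $l_n$ from Lemma \ref{hecke}. The measures of the weakly special pairs $(l_n\bN_nl_n^{-1},l_ny_n)$ tend to $\mu_{\bL,y}$. Each of them is a limit of special measures, by Lemma \ref{nearby}(1).

In (ii), sufficiency follows from (i) with a constant sequence. For necessity, take a normalized sequence with limit $(\bL,y)$ and apply Lemma \ref{levi}. Fix $n$ so large that $\bN_n$ has non-trivial image in each of the finitely many adjoint $\Q$-simple quotients of $\bL$. Let $\bH$ be a Levi $\Q$-subgroup of $\bN_n$. The radical of $\bN_n$ lies in $\bW$, so $\bH$ has the same images. The quotient of $\bL$ by a normal $\Q$-subgroup containing $\bH$ is thus unipotent and perfect, hence trivial. Finally, $\fr h=\Ad(b)\fr h_n=\Ad(bl_n)\fr h_*$ for some $b\in N_n$. So $(\bH,bl_ny)$ is weakly special.
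\end{proof}

\begin{example}\label{ex-rank}
Take as pure base a product of $k$ modular curves, with coordinates $\tau=(\tau_1,\dots,\tau_k)$, and put $\tau_0=1$. Let $\bV_a=\Q e_a\oplus\Q f_a$ be the standard representation of the $a$-th factor, with Hodge line $\C(\tau_ae_a+f_a)$. Put $\bV=\bigoplus_a\bV_a\otimes\Q^{k+1}$. Embed the symmetric matrices $s=(s_{ab})_{0\le a,b\le k}$ in $\bV$ by
\[
s\longmapsto\sum_{a\ge1,\ b\ge0}(s_{ab}e_a+s_{0b}f_a)\otimes\epsilon_b ,
\]
where $(\epsilon_b)$ is the basis of $\Q^{k+1}$. A complex matrix $s$ lies in the Hodge subspace at $\tau$ exactly when $s_{ab}=s_{00}\tau_a\tau_b$ for all $a,b$.

Let $\mathcal C\subset\mathbb A^k$ be a $\Q$-irreducible curve cut out by equations of degree at most $2$, one of which is $\tau_1^2=-1$. Let $\bL\subset\bV$ consist of the matrices that satisfy all $\Q$-linear relations among the functions $\tau_a\tau_b$ on $\mathcal C$. Then $\dim\bL>2$. The space $\bL_\C$ meets the Hodge subspace in a line if $\tau\in\mathcal C(\C)$, and trivially otherwise.

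So a non-zero Hodge substructure contained in $\bL$ has rank $2$. It exists exactly when $\tau\in\mathcal C(\C)$ and the numbers $\tau_a\tau_b$ span a plane over $\Q$, that is, when $\tau\in\mathcal C(\Q(i))$. A rational hyperplane of $\bL$ contains this substructure for only finitely many $\tau$, because $\mathcal C$ is irreducible. By Theorem \ref{limits}(i), for $y$ above $\tau$,
\[
\mu_{\bL,y}\text{ is a limit of special measures}\iff\tau\text{ is an accumulation point of }\mathcal C(\Q(i)).
\]

Any affine open subset of an elliptic curve over $\Q(i)$ occurs as the component $\tau_1=i$ of such a curve, with a given rational point $\tau$ in the product of upper half planes. To arrange this, add monomials as coordinates and translate the other coordinates by multiples of $\tau_1$. The condition then says that the elliptic curve has positive rank.
\end{example}

\section{Proof of the Remez inequality}

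We need a local estimate, an estimate along the unipotent fibers, and a spectral gap on the base. The local estimate uses the Bautin ideal, as in \cite{FY}. We write $|\cdot|$ for a fixed smooth positive measure.

\begin{lemma}\label{analytic}
Let $f_\tau(\xi)$ be real analytic in $(\tau,\xi)$. Here $\xi$ runs over a connected analytic manifold $\mathcal X$, and $\tau$ is restricted to a compact subset of an analytic manifold. Let $B\subset\mathcal X$ be compact with non-empty interior. Then the functions $f_\tau/\|f_\tau\|_B$, for $f_\tau\ne0$, form a relatively compact subset of $C^\infty(\mathcal X)$, and all their limits are analytic and non-zero. Moreover, uniformly in $\tau$:
\begin{enumerate}
\item[(a)] $\|f_\tau\|_{B'}\ll\|f_\tau\|_B$ for each compact $B'\subset\mathcal X$;
\item[(b)] $|\{\xi\in B:|f_\tau(\xi)|<\varepsilon\|f_\tau\|_B\}|\ll\varepsilon^\delta$ for some $\delta>0$.
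\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_n\to\tau_0$ with $f_{\tau_n}\ne0$. In a chart of $\mathcal X$ write $f_\tau=\sum_\alpha a_\alpha(\tau)\xi^\alpha$, where $|a_\alpha|\ll r^{-|\alpha|}$ on a complex neighborhood of $\tau_0$. For some $d$, the germs $a_\alpha$ with $|\alpha|\le d$ generate the ideal of all the coefficients. By Cartan's theorem \cite[6.3.5]{Ho}, a bounded function whose germ lies in this ideal is a combination of the generators on a fixed smaller neighborhood, with coefficients bounded by a constant times its supremum. So near $\tau_0$, for all $\beta$,
\[
|a_\beta(\tau)|\ll r^{-|\beta|}\max_{|\alpha|\le d}|a_\alpha(\tau)| .
\]
Let $c_n>0$ be this maximum at $\tau_n$. The functions $f_{\tau_n}/c_n$ are uniformly bounded on the complex polydisc of radius $r/2$. They form a normal family, and no limit is zero.

A non-zero analytic function does not vanish on an open set. So the constants $c_n$ of overlapping charts are comparable. By connectedness, those of any chart are comparable to $\|f_{\tau_n}\|_B$. This proves the first assertion, and (a) follows.

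For each function in the closure and each point of $B$, some directional derivative of some order $k\ge0$ is non-zero. It remains bounded away from zero for nearby functions and points. On an interval where $|g^{(k)}|\ge c$ with $k\ge1$, the set $\{|g|<\varepsilon\}$ has length $\ll_k(\varepsilon/c)^{1/k}$. Fubini's theorem and compactness give (b).
\end{proof}

\begin{lemma}\label{nil}
Let $\bW'$ be a unipotent $\Q$-group and $\Delta\subset W'$ an arithmetic lattice. Let $f_\tau$ be a family on $\Delta\bsh W'$ as in Lemma \ref{analytic}. There is $\delta>0$ such that, uniformly in $\tau$ and in the $\Q$-subgroup $\bE\subset\bW'$,
\[
\nu_\bE\bigl(\{|f_\tau|<\varepsilon\|f_\tau\|_{\Supp\nu_\bE}\}\bigr)\ll\varepsilon^\delta .
\]
\end{lemma}

\begin{proof}
We use the following criterion. Let $\bE$ be a unipotent $\Q$-group, and let $\psi_n:\R\to E$ be polynomial maps of bounded degree. Suppose that, for each non-trivial $\Q$-homomorphism $\chi:\bE\to\mathbb G_{\mathrm a}$, the largest non-constant coefficient of $\chi\circ\psi_n$ tends to infinity in absolute value. Then on each interval the curves $\psi_n$ equidistribute in any arithmetic quotient of $E$. This follows from \cite[Theorem 2.9]{GT}, applied to $\psi_n(j/N)$ with $N\to\infty$. The factorization below also follows an idea of \cite{GT}.

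Let $\mathcal F$ be the set of non-zero functions on $[0,1]$ of the form $t\mapsto f_\tau(w\exp t\xi)$, with $w\in W'$ and $\xi\in\fr w'$. It is stable under restriction to a subinterval followed by rescaling. We claim that there is $c>1$ such that
\begin{equation}\label{quarter}
|\{t:|g(t)|<\|g\|/c\}|\le1/4\qquad\text{for all }g\in\mathcal F .
\end{equation}

Suppose that $g_n=f_{\tau_n}\circ\phi_n$ violates this with $c=n$. Choose a $\Q$-subgroup $\bE$ of least dimension such that, along a subsequence,
\[
\gamma_n\phi_n=\psi_n\eta_n .
\]
Here $\gamma_n\in\Delta$, the maps $\psi_n:\R\to E$ and $\eta_n:\R\to W'$ are polynomial of bounded degree, and the $\eta_n$ have bounded coefficients. The group $\bW'$ has this property, so $\bE$ exists. Changing $\gamma_n$, we may assume that $\psi_n(0)$ is bounded.

Suppose that some $\chi\circ\psi_n$ has bounded coefficients along a subsequence. Choose $\zeta\in\fr e$ with $d\chi(\zeta)=1$, and move the factor $\exp((\chi\circ\psi_n)\zeta)$ from $\psi_n$ into $\eta_n$. This replaces $\bE$ by $\ker\chi$, contrary to minimality. So the criterion applies, and $(t,\psi_n(t))$ equidistributes in $B=[0,1]\times(\Delta\cap E)\bsh E$.

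The functions $\Phi_n(t,e)=f_{\tau_n}(e\,\eta_n(t))$ belong to an analytic family with compact parameter set. By Lemma \ref{analytic}, we may assume that $\Phi_n/\|\Phi_n\|_B$ converges uniformly on $B$ to a non-zero analytic function. Its zero set has measure zero. Since $g_n(t)=\Phi_n(t,\psi_n(t))$ and $\|g_n\|\le\|\Phi_n\|_B$, we get $|\{|g_n|<\|g_n\|/n\}|\to0$. This contradiction proves \eqref{quarter}.

We now iterate, as in the John--Nirenberg inequality. For $g\in\mathcal F$ and $k\ge1$ put $X_k=\{|g|<c^{-k}\|g\|\}$. It is the union of the maximal closed dyadic intervals $I$ contained in it. The parent $\hat I$ of such an interval has $\|g\|_{\hat I}\ge c^{-k}\|g\|$. By \eqref{quarter} on $\hat I$, we get $|X_{k+1}\cap I|\le|\hat I|/4=|I|/2$. Hence $|X_k|\le2^{-k}$. This is the required estimate for every segment of a one-parameter orbit. For a given $\bE$, apply it to longer and longer segments of a one-parameter subgroup that equidistributes for $\nu_\bE$.
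\end{proof}

We use two further results. Let $A$ be a connected semi-simple linear Lie group without compact factors. Let $m$ be a symmetric probability measure on $A$ whose density is continuous, compactly supported and positive at $1$. Put $T\varphi(p)=\int\varphi(pa)\,dm(a)$.

\smallskip
\emph{Property $(\tau)$} (\cite{Cl}; see \cite[\S4]{EMMV} for the uniformity). Consider all congruence quotients of simply connected semi-simple $\Q$-groups without compact $\Q$-factors and with a given real form. The direct sum of their spaces $L^2_0$ has no almost invariant vectors for the product $A$ of the non-compact real factors. Thus $T$ has norm less than $1$ on this sum.

\smallskip
\emph{Recurrence} (Y.~Benoist and J.-F.~Quint \cite{BQ}; see also \cite{PSS}). Let $A$ act on $\mathrm{SL}_d(\Z)\bsh\mathrm{SL}_d(\R)$ through a representation, and fix a compact subset. There is a Borel function $\omega$ with values in $[0,\infty]$, bounded on this subset and with relatively compact sublevel sets, such that $T^k\omega\le a\omega+b$ for some $k\ge1$, $a<1$ and $b>0$.

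\begin{proof}[Proof of Theorem \ref{remez}]
If the theorem fails, there are special measures $\mu_n$ violating it with $C=n$ and $\delta=1/n$. So it suffices to show that every sequence with $\|f\|_{K\cap\Supp\mu_n}>0$ has a subsequence along which the estimate holds uniformly. Below, $\delta>0$ may decrease from line to line.

Normalize the sequence $\mu_n=\mu_{\bN_n,y_n}$, with limit $(\bL,y)$, and apply Lemma \ref{levi}. Then
\[
l_n^{-1}N_nl_n=W_n\rtimes H_*,\qquad W_n\subset W':=L\cap W .
\]
Let $\nu_n$ be the right translate of $\nu_{\bN_n}$ by $l_n$. It is a $W_nH_*$-invariant measure on $\Omega_\bL$, and $\nu_n\to\nu_\bL$. With $y_n'=l_n^{-1}y_n$ we have $\mu_n=\kappa_{y_n'*}\nu_n$.

Choose a compact set $K_0\subset\Omega_\bL$ with non-empty interior that contains the preimage of $K$ under every $\kappa_{y_n'}$. Let $f_n$ be the function $f\circ\kappa_{y_n'}$ on $\Omega_\bL$, divided by its supremum on $K_0$. This supremum is at least $\|f\|_{K\cap\Supp\mu_n}$. So it is enough to prove
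\begin{equation}\label{goal}
\nu_n(\{p\in K_0:|f_n(p)|<t^3\})\ll t^\delta .
\end{equation}
By Lemma \ref{analytic}, we may assume that $f_n$ tends locally uniformly to a non-zero analytic function $f_\infty$.

Let $A$ be the product of the non-compact factors of $H_*$, and let $B\subset A$ be a compact symmetric neighborhood of $1$. After replacing $m$ by a convolution power, the following hold.
\begin{enumerate}
\item[($\alpha$)] For all $n$, the operator $T$ has norm at most $1/8$ on the $W_n$-invariant functions of mean zero in $L^2(\nu_n)$.
\item[($\beta$)] There is a relatively compact $W'$-invariant Borel set $K_1\supset K_0B$ with $T1_{K_1}\ge1/2$ on $K_1$.
\end{enumerate}
For ($\alpha$), these functions pull back to a congruence quotient of the simply connected cover of a Levi $\Q$-subgroup of $\bN_n$, so property $(\tau)$ applies. For ($\beta$), the adjoint action on $\fr g^\der$ gives a proper $W'$-invariant map from $\Omega_\bL$ to a space of lattices. Pull back a function $\omega$ bounded on the image of $K_0B$. For a suitable power of $m$ we have $T\omega\le\omega/4+b'$. Take $K_1=\{\omega\le r\}$ with $r\ge4b'$ large, and use Markov's inequality. If $H_*$ is trivial, both assertions are obvious.

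Define $W_n$-invariant functions
\[
S_n(p)=\sup_{w\in W_n}|f_n(pw)|,\qquad
F_n(p)=\sup_{a\in B}S_n(pa)=\sup_{w\in W_n,\ a\in B}|f_n(pwa)| .
\]
Lemma \ref{analytic} applies to the functions $a\mapsto f(qay')$ on $A$, with parameters $q\in\overline{K_1}$ and $y'\in\{y_n'\}\cup\{y\}$. By part (a), there is $\lambda\ge2$ such that
\begin{equation}\label{lip}
F_n(pa)\le\lambda F_n(p)\qquad(p\in K_1,\ a\in\Supp m).
\end{equation}

\emph{Step 1: $F_n$ is rarely small.} We deduce concentration from the spectral gap, in the manner of \cite{GM}. Put $O_t=\{p\in K_1:F_n(p)<t\}$ and $v_n(t)=\nu_n(O_t)$. We have $F_n\ge|f_n|$, and the zero set of $f_\infty$ is $\nu_\bL$-null. So there is $t_0>0$ with $v_n(t_0)\le1/4$ for large $n$.

By ($\beta$) and \eqref{lip}, $T1_{O_t}\ge1/2$ on $O_{t/\lambda}$. Together with ($\alpha$) this gives
\[
\tfrac12v_n(t/\lambda)\le\langle T1_{O_t},1_{O_{t/\lambda}}\rangle
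\le v_n(t)\,v_n(t/\lambda)+\tfrac18\sqrt{v_n(t)\,v_n(t/\lambda)} .
\]
For $t\le t_0$ it follows that $v_n(t/\lambda)\le v_n(t)/4$. Hence $v_n(t)\ll t^\delta$.

\emph{Step 2: $S_n$ is rarely small.} By $A$-invariance,
\[
\nu_n(\{p\in K_0:S_n(p)<t^2\})
=\frac1{|B|}\int|\{a\in B:pa\in K_0,\ S_n(pa)<t^2\}|\,d\nu_n(p).
\]
The integrand vanishes outside $K_1$, and $O_t$ contributes at most $v_n(t)$. For $p\in K_1\setminus O_t$, choose $w\in W_n$ with $\sup_{a\in B}|f_n(pwa)|\ge t/2$. Since $S_n(pa)\ge|f_n(pwa)|$, Lemma \ref{analytic}(b) bounds the integrand by $O(t^\delta)$. So the left side is $\ll t^\delta$.

\emph{Step 3: the fibers.} The $W_n$-orbits in $\Supp\nu_n$ are compact, and $\nu_n$ is an average of their invariant probability measures. An orbit that meets $K_0$ passes through the class of some $g$ in a fixed compact subset of $L$. The group $gW_ng^{-1}$ is a $\Gamma$-conjugate of $N_n\cap W$, so it is rational. The orbit is the image, under $w\mapsto wg$, of the corresponding subnilmanifold of $(\Gamma\cap W')\bsh W'$. Apply Lemma \ref{nil} to the family $w\mapsto f(wgy')$, with parameters $(g,y')$. It gives
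\[
\nu_n(\{p\in K_0:|f_n(p)|<tS_n(p)\})\ll t^\delta .
\]

If $|f_n(p)|<t^3$, then $S_n(p)<t^2$ or $|f_n(p)|<tS_n(p)$. So Steps 2 and 3 prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
Choose a compact set $K$ whose interior contains $\Supp\varphi$ and a point of $\Supp\mu$ at which $f\ne0$. By weak convergence, $\|f\|_{K\cap\Supp\mu_n}$ is bounded below for large $n$. Theorem \ref{remez} then gives $\mu_n(K\cap\{|f|<s\})\ll s^\delta$. The same bound holds for $\mu$ on the interior of $K$.

Replacing $|f|$ by $\max(|f|,\varepsilon)$ therefore changes each integral by $O(\int_0^\varepsilon s^{\delta-1}ds)=O(\varepsilon^\delta)$, uniformly for large $n$. The truncated integrand lies in $C_c(M)$. Let $n\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\end{document}
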